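\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\s}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\up}{^{\uparrow}}

\begin{document}

\title{On random set systems and the Hamm--Kahn conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h$ contain each $k$-subset of $[n]$ independently with probability $p$. We call $\h$ EKR if all its largest intersecting subfamilies are stars. In 2014, Hamm and Kahn conjectured that this property has only two obstructions, namely generic intersecting families and Hilton--Milner families. They proved this for $k<\sqrt{cn\log n}$ with $c<1/4$. We prove the conjecture for all $k<n/2$.

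We also show that the first obstruction is the only one for every $c<1/2$, as Hamm and Kahn predicted. For $k\ge\sqrt{cn\log n}$ with $c>1/2$ only the second one matters, and we determine the probability that $\h$ is EKR up to an additive $o(1)$, also inside the critical window.

The proof combines stability with a bootstrapping step that works with upper shadows, as does Lifshitz's version of the junta method.
\end{abstract}

\maketitle

\section{Introduction}

We write $\binom{[n]}{k}$ for the collection of $k$-subsets of $[n]=\{1,\ldots,n\}$, and we always assume that $n>2k$. A family is \emph{intersecting} if it has no two disjoint members. The \emph{star} $\s_x$ consists of the $k$-sets that contain $x$. For $\h\subseteq\binom{[n]}{k}$ we put $\h_x=\h\cap\s_x$ and $\Delta=\max_x|\h_x|$. We say that $\h$ is \emph{EKR} if each of its largest intersecting subfamilies is one of the $\h_x$. The name comes from the following theorem.

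\begin{thm}[Erd\H{o}s, Ko and Rado \cite{EKR}]
The family $\binom{[n]}{k}$ is EKR.
\end{thm}

From now on $\h$ contains each $k$-set independently with probability $p$. Both $k$ and $p$ are functions of $n$, and `whp' means with probability tending to $1$ as $n\to\infty$.

\begin{problem}[Balogh, Bohman and Mubayi \cite{BBM}]\label{prob}
For which $k$ and $p$ is $\h$ whp EKR?
\end{problem}

The results of \cite{BBM} mostly concern $k\le n^{1/2-\Omega(1)}$. Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDDLS} gave a sufficient condition on $p$ for $k\le n/4$, which is far from necessary. Gauy, H\`an and Oliveira \cite{GHO} found the asymptotic size of the largest intersecting subfamily for most $k$ and $p$. The most precise results are due to Hamm and Kahn \cite{HK1,HK2}, and we turn to them next.

\subsection{The two obstructions}

Let $m=p\binom nk$, and let $q=\binom{n-k}{k}/\binom nk$ be the probability that two random $k$-sets are disjoint. If different pairs were disjoint independently, the expected number of intersecting subfamilies of size $t$ would be about
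\[
\Lambda(t)=\binom mt(1-q)^{\binom t2}.
\]
One therefore expects such `generic' families to be smaller than the largest star when
\begin{equation}\label{eq:gen}
\Lambda(\Delta)=o(1)\quad\text{whp}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{HK1}}]\label{thm:HK}
Fix $c<1/4$ and let $k<\sqrt{cn\log n}$. If \eqref{eq:gen} holds, then $\h$ is whp EKR.
\end{thm}

Hamm and Kahn predicted that $1/4$ can be replaced by $1/2$. They observed that beyond $1/2$ a second obstruction appears.

\begin{defn}
A \emph{Hilton--Milner family} is an intersecting family with no common element, in which all the members but one have a common element.
\end{defn}

\begin{conjecture}[{\cite[Conjecture 1.4]{HK1}}]\label{conj}
Suppose that \eqref{eq:gen} holds, and that whp $\h$ contains no Hilton--Milner family of size at least $\Delta$. Then $\h$ is whp EKR.
\end{conjecture}

In \cite{HK1}, condition \eqref{eq:gen} is waived on the event $\Delta\le2$. Our main result allows for this, and it needs no assumption on $p$.

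\begin{thm}\label{thm:main}
Let $\sqrt{(n\log n)/5}\le k<n/2$. Then whp at least one of the following holds.
\begin{enumerate}
\item $\h$ is EKR.
\item $\h$ contains a Hilton--Milner family of size at least $\Delta$.
\item $\Delta\ge3$ and $\Lambda(\Delta)\ge1$.
\end{enumerate}
Together with Theorem \ref{thm:HK}, this proves Conjecture \ref{conj} for all $k<n/2$.
\end{thm}

We also confirm the prediction about the constant.

\begin{thm}\label{thm:half}
Theorem \ref{thm:HK} holds for every fixed $c<1/2$.
\end{thm}

\subsection{The probability of the EKR property}

On the other side of $c=1/2$ we answer Problem \ref{prob} by a formula. Let $d=\binom{n-k-1}{k-1}$, and put
\[
\theta=p\binom{n-1}{k}\left((1-p)^d+dp(1-p)^{d-1}\right).
\]
For a fixed $x$, this is the expected number of members of $\h\setminus\h_x$ that are disjoint from at most one member of $\h_x$.

\begin{thm}\label{thm:poisson}
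Fix $c>1/2$, let $\sqrt{cn\log n}\le k<n/2$, and let $m\ge\log^2n$. Then
\[
\Pr[\h\text{ is EKR}]=e^{-\theta}+o(1).
\]
\end{thm}

For smaller $m$, the family $\h$ is itself whp intersecting. As an example, if $n=2k+1$ and $p=\frac34+\frac{\log k+2a}{8k}$ with $a$ fixed, then
\[
\Pr[\h\text{ is EKR}]\longrightarrow\exp\left(-\frac{9}{4\sqrt\pi}\,e^{-a}\right).
\]
For $n=2k+1$, Hamm and Kahn \cite{HK2} showed that $\h$ is whp EKR when $p$ exceeds some constant smaller than $1$, and they expected the threshold to be $3/4$. Balogh and Krueger \cite{BK} obtained the threshold $3/4$ for the random version of Sperner's theorem. In a different model one deletes edges of the Kneser graph rather than vertices. There the threshold and the hitting times were found by Balogh, Krueger and Luo \cite{BKL} and by Yang \cite{Y}.

\subsection{The proof method}

Our proof shares its outline, stability followed by bootstrapping, with the argument that Lifshitz \cite{L} used for simplex-clusters. That argument belongs to the junta method of Dinur and Friedgut \cite{DF} and Keller and Lifshitz \cite{KL}. Its main idea is to replace a family by its upper shadow in a higher layer. Quasirandom parts become almost complete there, which yields an approximate structure, and small families expand, which makes that structure exact. Our stability argument for $k$ near $n/2$ resembles the first of these steps, the quasirandom object being the host family $\h$, whose density may be exponentially small.

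\section{Upper shadows and proof sketch}

Fix $x$, and identify each member of $\s_x$ with its complement, an $(n-k)$-subset of $[n]\setminus\{x\}$. Let $\A$ be a family of $k$-sets that avoid $x$. The members of $\s_x$ that are disjoint from some member of $\A$ then form the upper shadow $\A\up$ of $\A$ in the layer $n-k$. We abbreviate $\{u\}\up$ to $u\up$.

Call a nonempty $\A\subseteq\h\setminus\h_x$ \emph{deficient at $x$} if $|\A\up\cap\h|\le|\A|$. If $\F$ is a largest intersecting subfamily of $\h$ and $\A=\F\setminus\s_x$, then
\begin{equation}\label{eq:swap}
\Delta\le|\F|\le|\h_x|+|\A|-|\A\up\cap\h|.
\end{equation}
So $\A$ is empty or deficient. This reformulation is also the starting point of \cite{HK2}. Our proof has three ingredients.

\textbf{The maximum degree is not concentrated.} Whp $\Delta$ is far from any prescribed value, and far from the second largest degree. This allows estimates with moderate errors to give exact conclusions.

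\textbf{Stability.} Unless $\Lambda(\Delta)\ge1$, every largest intersecting subfamily is close to a star. For $k$ near $\sqrt{n\log n}$ we decompose a family according to its few elements of large degree, and we count the regular parts almost exactly. For $k$ near $n/2$ we replace a subfamily of $\h$ by a robust upper shadow. This is a dense family, and it turns out to be close to a $1$-junta. In between, known tools suffice.

\textbf{Bootstrapping.} The expansion of upper shadows shows that a small deficient family gains little in \eqref{eq:swap}, so $x$ is the element of maximum degree. At that element, every small deficient family contains a deficient singleton, and this gives a Hilton--Milner family.

\subsection{Notations}

We assume from now on that $k^2\ge(n\log n)/5$. We write $\mu$ for the uniform measure on a layer, and we put
\begin{gather*}
N=\binom nk,\quad M=\binom{n-1}{k},\quad D=\binom{n-k}{k},\quad r=n-2k,\quad \rho=\frac{k}{n-k}=\frac dD,\\
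\varphi=p\binom{n-1}{k-1},\quad \lambda=pd,\quad L=\log\frac Md,\quad K=\varphi^{2/5}.
\end{gather*}
We have $q\le e^{-k^2/n}$ and $\log(1/q)=\Theta(k^2/n)$, with $q\sim e^{-k^2/n}$ when $k=o(n^{2/3})$. Also $\lambda=\frac{n}{n-k}q\varphi$ and $e^L=\frac{n-k}{n\rho q}$. Since $1/\rho\le\sqrt n\le q^{-5/2}$, it follows that
\begin{equation}\label{eq:L}
L=\Theta(k^2/n),\qquad L\ge\tfrac12\log n,\qquad q\le e^{-2L/7},\qquad 1/\rho\le2e^{5L/7}.
\end{equation}
If $k=n^{1/2+o(1)}$, then $L=k^2/n+(\frac12+o(1))\log n$.

We may pass to subsequences whenever we distinguish cases. In particular, we assume that either $r=o(n)$, or $r\ge\zeta n$ for a constant $\zeta>0$. Fix $\epsilon>0$ sufficiently small in terms of $\zeta$ and of the constant $c$ in the theorem being proved.

We call $p$ \emph{sparse} if $(1-p)^d\ge e^{-(1-\epsilon)L}$, and \emph{dense} otherwise. A dense $p$ is \emph{critical} if $\lambda<20L$ and $p\le0.9$. Note that $L=o(d)$ if $r\ge2$, while $d=k$ and $L\sim k\log4$ if $r=1$. Hence, for dense $p$,
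\begin{equation}\label{eq:dense}
\lambda\ge L/2,\qquad \lambda\ge(1-2\epsilon)L\ \text{ if }r\ge2,\qquad K\ge e^{L/10}\ge n^{1/20},
\end{equation}
and whp $\Delta\sim\varphi$. We have $\theta\le e^{2\epsilon L}$ for critical $p$, and $\theta=o(1/n)$ for all other dense $p$. If $r=o(n)$, then $D=e^{o(n)}$ and $L\sim n\log2$, so $\lambda\ge n/3$ for dense $p$.

Let $Z_x$ be the number of singletons that are deficient at $x$, so that $\E Z_x=\theta$. Put $Z^*=Z_x$ if $x$ is the unique element of maximum degree, and $Z^*=0$ if there is a tie.

We shall often use that the density of an increasing family in a layer is nondecreasing in the layer (see \cite[Lemma 3.1]{L}). We refer to this as \emph{monotonicity}.

\section{Expansion of shadows and the degrees of $\h$}

\subsection{Robust upper shadows}\label{sec:op}

Let $V$ be a set of size $n$ or $n-1$, let $l=n-k$, and put $X=\binom Vk$ and $Y=\binom Vl$. Inner products and $L^s$-norms of functions refer to the uniform probability measures. For $g\colon Y\to\mathbb R$, let $Pg(u)$ be the average of $g$ over the supersets of $u\in X$. The adjoint $P^*$ averages over subsets. It is standard that $Q=P^*P$ acts on the $i$th eigenspace of the Johnson scheme by the scalar
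\begin{equation}\label{eq:eig}
\sigma_i=\prod_{j=0}^{i-1}\frac{(k-j)(|V|-l-j)}{(l-j)(|V|-k-j)}\le\rho^{2i}\le e^{-2ir/n}.
\end{equation}
The eigenspaces $0,\ldots,i$ have total dimension $\binom{|V|}{i}$. For $\G\subseteq Y$ with indicator $g$, put
\[
\beta(\G)=\langle g,g-Qg\rangle=\langle Pg,1-Pg\rangle=\tfrac12\|g-Qg\|_1.
\]
The next lemma is analogous to the Kruskal--Katona estimate \cite[Corollary 3.3]{L}.

\begin{lem}\label{lem:exp}
Let $|V|=n-1$, and let $\G\subseteq Y$ have indicator $g$.
\begin{enumerate}
\item For each $\rho_0>0$ there exists $c_0>0$, such that $\|Pg\|_2^2\le\mu(\G)^{1+c_0r/n}$ whenever $\rho\ge\rho_0$.
\item For all $\zeta,\eta,\delta>0$ there exists $\mu_0>0$, such that if $r\ge\zeta n$ and $\mu(\G)\le\mu_0$, then $|\{u:Pg(u)>\eta\}|\le\delta|\G|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_t$ be the semigroup of the random transposition walk on $Y$, normalized to act on the $i$th eigenspace by $e^{-ti(|V|+1-i)/|V|}\ge e^{-ti}$. When $l/|V|$ is bounded away from $0$ and $1$, its logarithmic Sobolev constant is bounded below \cite{LY}. Hence $\|H_tg\|_2\le\|g\|_{1+e^{-c't}}$ for some $c'=c'(\rho_0)>0$, by \cite{DS}. By \eqref{eq:eig} we have $\|Pg\|_2\le\|H_{r/n}g\|_2$, and (1) follows.

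For (2), note that $|X|=|Y|/\rho$. If $\rho\ge\delta\eta^2/4$, use (1) and Markov's inequality. Otherwise take $\mu_0\le\eta/2$. The function $Pg$ has mean $\mu(\G)$ and variance at most $\rho^2\mu(\G)$. By Chebyshev's inequality, it exceeds $\eta$ on at most $4\rho|\G|/\eta^2\le\delta|\G|$ sets.
\end{proof}

\subsection{In the sparse range no star is maximal}

\begin{lem}\label{lem:sparse}
Let $p$ be sparse and let $m\ge\log^2n$. Then $\theta\to\infty$, and whp for every $x$ some member of $\h\setminus\h_x$ meets all the members of $\h_x$.
\end{lem}

\begin{proof}
The function $pM(1-p)^{(1+\epsilon)d}$ is log-concave in $p$. It is at least $\frac13\log^2n$ when $m=\log^2n$, and at least $e^{\epsilon^2L}$ at the largest sparse $p$. So it is at least $\frac13\log^2n$ throughout, and $\theta\to\infty$.

Fix $x$, and let $\U$ consist of the $k$-sets that avoid $x$ and meet all the members of $\h_x$. This family is independent of $\h\setminus\h_x$. It therefore suffices to show that $|\U|\ge\frac14M(1-p)^{(1+\epsilon)d}$ with probability $1-o(1/n)$.

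Suppose first that $k^2/n\ge\log^2n$. We have $\E|\U|=M(1-p)^d$. For independent uniform $u,v$ avoiding $x$, the mean of $|u\up\cap v\up|/d$ is $e^{-L}/\rho$. By convexity,
\[
\frac{\E|\U|^2}{(\E|\U|)^2}=\E_{u,v}(1-p)^{-|u\up\cap v\up|}\le1+\frac{e^{-L}}{\rho}(1-p)^{-d}\le1+ne^{-\epsilon L},
\]
and Chebyshev's inequality applies.

Now let $k^2/n<\log^2n$. With probability $1-o(1/n)$ we have $|\h_x|\le(1+\epsilon/2)\varphi+\log^2n$. Fix such an $\h_x$, and let $v$ contain each element other than $x$ independently with probability $(1-k^{-1/3})k/n$. It misses a given member of $\h_x$ with probability $(1+o(1))q$. By Harris's inequality, it meets all of them with probability at least $\frac12e^{-(1+\epsilon)\lambda}$. Here $\lambda\le L=O(\log^2n)$, while $\Pr[|v|>k]\le e^{-\Omega(k^{1/3})}$. Monotonicity gives $|\U|/M\ge\frac14e^{-(1+\epsilon)\lambda}\ge\frac14(1-p)^{(1+\epsilon)d}$.
\end{proof}

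\subsection{The maximum degree is not concentrated}

Call $x$ \emph{leading} if $|\h_x|\ge\Delta-K$.

\begin{lem}\label{lem:deg}
Let $p\le0.9$ be dense.
\begin{enumerate}
\item Each $x$ is leading with probability $(1+o(1))/n$, and whp exactly one element is leading.
\item $\Pr[|\Delta-t|\le K]=o(1)$, uniformly in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x$ and a constant $i\in\mathbb N$. Obtain $\h^i\supseteq\h$ by raising the probability of each member of $\s_x$ to $p(1+4iK/\varphi)$. By the Chernoff bound, the following hold with probability $1-o(1/n)$. The number of new sets differs from $4iK$ by less than $K$, each $z\ne x$ is avoided by more than $K$ new sets, and $|\h^i_x|\le\varphi+\varphi^{0.55}$.

At an outcome in which $x$ has degree $j$, the ratio of the law of $\h^i$ to that of $\h$ is at most $\exp\big(\frac{4iK(j-\varphi)}{\varphi(1-p)}\big)$. Thus every property $\mathcal P$ satisfies
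\begin{equation}\label{eq:tilt}
\Pr[\h^i\in\mathcal P]\le(1+o(1))\Pr[\h\in\mathcal P]+o(1/n).
\end{equation}

Outside the exceptional event, if $x$ is leading in $\h$, then it is the unique element of maximum degree in $\h^i$. In $\h$ the latter property has probability at most $1/n$. So the expected number of leading elements is at most $1+o(1)$. There is always at least one, and (1) follows.

If moreover $|\h_x|=\Delta\in[t-K,t+K]$, then $|\h^i_x|$ lies in $I_i=(t+(4i-2)K,\,t+(4i+2)K)$. Apply \eqref{eq:tilt} to the property that $x$ is the unique element of maximum degree and its degree is in $I_i$. Summing over $x$ gives $\Pr[|\Delta-t|\le K]\le\Pr[\Delta\in I_i]+o(1)$. This holds for every fixed $i$, and the intervals $I_i$ are disjoint, which proves (2).
\end{proof}

For $\A\subseteq\binom{[n]\setminus\{x\}}{k}$ and $\B\subseteq\A\up$, let $E(\A,\B)$ be the event that $\A\subseteq\h$ and $\A\up\cap\h=\B$.

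\begin{lem}\label{lem:cond}
Let $p$ be critical. Uniformly over $|\B|\le|\A|\le K$,
\[
\Pr\big[\,|\h_x|=\Delta\mid E(\A,\B)\big]\le(1+o(1))/n.
\]
For each fixed $j\ge1$, the $j$th factorial moments satisfy $\E(Z^*)_j\sim\E(Z_x)_j$.
\end{lem}

\begin{proof}
Condition on $E(\A,\B)$, and resample the sets in $\A\cup\A\up$. The resulting family $\h'$ has the unconditioned law of $\h$. In passing from $\h$ to $\h'$ we delete some sets that avoid $x$, add some sets that contain $x$, and delete at most $K$ sets that contain $x$. So if $|\h_x|=\Delta$, then $x$ is leading in $\h'$. The first claim now follows from Lemma \ref{lem:deg}.

If $|\A|=j$, then $p|\A\up|=O(L)$, so $|\h\triangle\h'|\le K$ with probability $1-o(1/n)$. With probability $(1-o(1))/n$ the element $x$ is the only leading element of $\h'$. If both happen, then $x$ is the unique element of maximum degree in $\h$. Hence this last event has conditional probability $(1+o(1))/n$. Now sum over $x$ and over the pairs $(\A,\B)$ in which each of the $j$ members of $\A$ is disjoint from at most one member of $\B$.
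\end{proof}

\section{Proof of the stability result}

\begin{prop}\label{prop:stab}
Let $p$ be dense and fix $\gamma>0$. Whp either $\Lambda(\Delta)\ge1$, or every largest intersecting $\F\subseteq\h$ satisfies $|\F\setminus\s_x|\le\gamma\varphi$ for some $x$. If $k\ge\sqrt{cn\log n}$ with $c>1/2$, then the second alternative holds whp.
\end{prop}

It suffices to prove this for small $\gamma$ and with $O(\gamma\varphi)$ in place of $\gamma\varphi$. We treat three cases: $\lambda\le\log^3n$; $\lambda>\log^3n$ and $r\ge\zeta n$; and $r=o(n)$.

\subsection{Meeting all the members of a regular family}

We show that a random set meets the members of a family without large degrees almost independently. The members are added one at a time, as in the proof of Janson's inequality by Boppana and Spencer \cite{BS}. A recursion replaces their use of Harris's inequality.

\begin{lem}\label{lem:reg}
Let $k^2/n\le\log^4n$. Let $\T$ be a family of at most $q^{-1}\log^2n$ sets of size $k$, any two of which share at most $\log^5n$ elements. Let $|J|\le\log^{10}n$, and suppose that each element outside $J$ lies in at most $1/q$ members of $\T$. Then for $k'\le k$ and large $n$, a uniformly random $k'$-subset of $[n]\setminus J$ meets all the members of $\T$ with probability at most $(1+n^{-0.48})(1-q)^{|\T|}$.
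\end{lem}

\begin{proof}
By monotonicity we may take $k'=k$. For disjoint $W,I\subseteq\T$, let $v_W$ be a uniformly random $k$-subset of $V_W=[n]\setminus(J\cup\bigcup W)$, and let $f(W,I)$ be the probability that $v_W$ meets all the members of $I$. We only consider $|W|\le3\log^2n$.

Put $\delta=n^{-0.49}$ and $q'=(1-\delta)q$. For $u\in\T\setminus W$ we have $|u\cap V_W|\ge k-n^{o(1)}$, and $|V_W|\ge n-n^{1/2+o(1)}$. So $v_W$ misses $u$ with probability between $q'$ and $2q$. Let $R_j$ be the maximum of $f(W,I)/(1-q')^{|I|}$ over $|W|\le j$ and all $I$.

Let $|W|\le j$ and $u\in\T\setminus(W\cup I)$. Writing $+$ for the addition of a member, we have
\begin{equation}\label{eq:rec}
f(W,I+u)\le f(W,I)-q'f(W+u,I).
\end{equation}
Let $w=v_W\cap u$, and let $I_w$ consist of the members of $I$ that meet $w$. Given $w$, the set $v_W\setminus w$ is a uniform $(k-|w|)$-subset of $V_{W+u}$. Monotonicity and a union bound give
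\begin{align*}
f(W,I)&\le\E f(W+u,I\setminus I_w)\le f(W+u,I)+\E\sum_{u'\in I_w}2q\,f(W+u+u',I\setminus I_w)\\
&\le f(W+u,I)+2R_{j+2}(1-q')^{|I|}\,\E\big[q|I_w|e^{2q|I_w|}\big].
\end{align*}
Let $\deg z$ be the number of members of $I$ that contain $z$, so that $|I_w|\le\sum_{z\in w}\deg z$. Any $i$ given elements lie in $v_W$ with probability at most $(2k/n)^i$. Since $se^{2s}\le e^{3s}-1$ for $s\ge0$, the last expectation is at most
\[
\prod_{z\in u\setminus J}\Big(1+\frac{2k}{n}\big(e^{3q\deg z}-1\big)\Big)-1\le\exp\Big(\frac{40kq}{n}\sum_{z\in u}\deg z\Big)-1\le\frac\delta2.
\]
Here we used $q\deg z\le1$ for $z\notin J$, and $q\sum_{z\in u}\deg z\le\log^7n$. Substituting in \eqref{eq:rec},
\[
f(W,I+u)\le(1-q')f(W,I)+q\delta R_{j+2}(1-q')^{|I|}.
\]
Induction on $|I|$ now gives $R_j\le1+(2\delta\log^2n)R_{j+2}$. We iterate this $\lceil\log^2n\rceil$ times and end with the trivial bound $R_j\le e^{2\log^2n}$. This yields $R_0\le1+3\delta\log^2n$. Finally, $(1-q')^{|\T|}\le e^{2\delta\log^2n}(1-q)^{|\T|}$.
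\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab} when $\lambda\le\log^3n$]
Here $k^2/n=O(\log^3n)$ and $mq=n^{1/2+o(1)}$. For $t\sim aq^{-1}\log n$ with $a>0$ fixed, we have $\log\Lambda(t)=\frac12(1-a+o(1))t\log n$. The sequence $\Lambda(t)$ is log-concave for $t\le m$, and $\Lambda(0)=1$. So there is an integer $t_0\sim q^{-1}\log n$, such that $\Lambda(t)\ge1$ for $t\le t_0$ and $\Lambda(t_0+1)<1$.

For $t\sim t_0$ we have $\Lambda(t+1)/\Lambda(t)=n^{-1/2+o(1)}$. From now on put $s=\lceil t_0n^{-0.45}\rceil$ and $t=t_0+1+s$. Then $\Lambda(t)\le n^{-0.4s}$.

\textbf{Counting intersecting families of size $t$.} Since $\log m=O(\log^3n)$, whp any two members of $\h$ share at most $\log^5n$ elements. Call an intersecting family of size $t$ \emph{bad} if it has this property and all its degrees are at most $(1-\gamma/2)t$. Let $J$ be the set of elements of degree greater than $1/q$ in a bad family. Then $|J|\binom{1/q}{2}\le\binom t2\log^5n$, so $|J|\le\log^{10}n$.

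Let $v_1,\ldots,v_t$ be independent uniform $k$-sets. Fix $J$, and for each $z\in J$ fix the set of the $t_z$ indices $i$ with $z\in v_i$. We expose the sets in order. At step $i$ we apply Lemma \ref{lem:reg} to $v_i\setminus J$ and to the earlier sets whose trace on $J$ is disjoint from that of $v_i$. If the hypotheses of the lemma fail, the family cannot be bad with these data. So the probability of a bad family with these data is at most
\[
(1+n^{-0.48})^t(1-q)^{\binom t2}\prod_{z\in J}\Big(\frac kn\Big)^{t_z}(1-q)^{-\binom{t_z}{2}}.
\]
For $1/q<j\le(1-\gamma/2)t$ we have
\[
\binom tj\Big(\frac kn\Big)^j(1-q)^{-\binom j2}\le\Big(eqt\cdot\frac kn\cdot n^{1/2-\gamma/4+o(1)}\Big)^j\le n^{-\gamma j/5},
\]
and these terms sum to less than $n^{-2}$. Summing over all the data thus replaces the product by at most $(1+n^{-2})^n\le2$. The expected number of bad subfamilies of $\h$ is therefore at most
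\[
2\,\frac{m^t}{t!}(1+n^{-0.48})^t(1-q)^{\binom t2}\le2\exp\Big(\frac{t^2}{m}+tn^{-0.48}\Big)\Lambda(t)\le2e^sn^{-0.4s}=o(1).
\]

\textbf{Comparing $t$ with $\Delta$.} Suppose that $\Delta\ge t$ and that $\h$ has no bad subfamily. Let $\F$ be a largest intersecting subfamily. If all its degrees were at most $(1-\gamma)|\F|$, then a random subfamily of size $t$ would be bad with positive probability, by Hoeffding's inequality. Hence some $x$ satisfies $|\F\setminus\s_x|\le\gamma|\F|\le\gamma\Delta/(1-\gamma)$, which is whp $O(\gamma\varphi)$. If instead $\Delta\le t_0$, then $\Lambda(\Delta)\ge1$.

It remains to see that $t_0<\Delta<t$ has probability $o(1)$. Whp $\Delta\sim\varphi\sim\lambda/q$, so we may assume that $\lambda\sim\log n$. Then \eqref{eq:dense} gives $k^2/n\le(\frac12+3\epsilon)\log n$, and so $\varphi\le n^{0.6}$. Thus $t-t_0=O(\varphi^{1/4})=o(K)$, and Lemma \ref{lem:deg}(2) applies.

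Finally, if $k\ge\sqrt{cn\log n}$ with $c>1/2$, then $\lambda\ge(1-2\epsilon)L\ge(1+\epsilon)\log n$, and whp $\Delta\ge t$.
\end{proof}

\subsection{The case $\lambda>\log^3n$ and $r\ge\zeta n$}

As in \cite{GHO}, we combine the algorithm of Kleitman and Winston \cite{KW} with a removal lemma.

\begin{thm}[Das and Tran \cite{DT}]\label{thm:DT}
There exists $C>1$ with the following property. Let $\C\subseteq\binom{[n]}k$ have size $(1-\alpha)\binom{n-1}{k-1}$ and at most $\alpha'd\binom{n-1}{k-1}$ disjoint pairs, where $\max(2|\alpha|,\alpha')\le r/((20C)^2n)$. Then $|\C\triangle\s_x|\le C(\alpha+2\alpha')\frac nr\binom{n-1}{k-1}$ for some $x$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:stab} in this case]
Fix a small $\eta=\eta(\gamma,\zeta)>0$. The Kneser graph, which joins disjoint $k$-sets, has least eigenvalue $-\rho D$. So a family of measure $\alpha$ induces a subgraph of average degree at least $D(\alpha-\rho(1-\alpha))$.

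Given an intersecting $\F$, start with $\C=\binom{[n]}k$ and $\T=\varnothing$. While the graph induced on $\C$ has maximum degree greater than $\eta d$, remove from $\C$ the first vertex $u$ of maximum degree. If $u\in\F$, also remove its neighbours and add $u$ to $\T$. The final $\C$ is determined by $\T$ and is disjoint from it, and $\F\subseteq\T\cup\C$. The bound on the average degree gives $|\C|\le(1+\eta)\binom{n-1}{k-1}$.

While $\mu(\C)\ge2\rho$, each addition to $\T$ multiplies $|\C|$ by at most $1-q/2$. After that there are at most $2\rho N/(\eta d)=2/(\eta q)$ additions. Hence $|\T|\le\ell:=3q^{-1}\log n=o(\varphi)$.

The expected number of subfamilies of $\h$ of size at most $\ell$ is at most $(em/\ell)^\ell\le(e\lambda n)^\ell=e^{o(\varphi)}$. By the Chernoff bound, whp every $\T\subseteq\h$ that arises in this way satisfies
\[
|\U\cap\h|\le p|\U|+\eta\varphi\qquad\text{for }\U=\C\text{ and for all }\U=\C\setminus\s_x.
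\]
Whp a largest $\F$ has size at least $(1-\eta)\varphi$, and then $|\C|\ge(1-3\eta)\binom{n-1}{k-1}$. There are at most $\eta d\binom{n-1}{k-1}$ disjoint pairs in $\C$. By Theorem \ref{thm:DT}, some $x$ has $p|\C\setminus\s_x|=O(\eta\varphi/\zeta)$. Thus $|\F\setminus\s_x|=O(\eta\varphi/\zeta)$.
\end{proof}

\subsection{Approximating a sparse family by a dense upper shadow}

Let $r=o(n)$, and use the notation of Section \ref{sec:op}. In this subsection $p$ is any probability with $pd\ge n/7$. Let $X'\subseteq X$ and $Y'\subseteq Y$ be independent $p$-random subfamilies, and put $a=1_{X'}/p$ and $b=1_{Y'}/p$. For $\A\subseteq X'$ with upper shadow $\A\up\subseteq Y$, write
\[
\nu(\A)=\frac{|\A|}{p|X|},\qquad \nu\up(\A)=\frac{|\A\up\cap Y'|}{p|Y|}.
\]
We need to know $\nu\up(\A)-\nu(\A)$ on the scale $r/n$, which may be as small as $1/n$. The error in the next proposition is therefore proportional to the boundary of the family rather than to its size.

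\begin{prop}\label{prop:trans}
For each $0<\gamma<1$ there exists $\delta>0$, such that the following holds with probability $1-e^{-\Omega(n)}$, where $\omega=e^{-\delta n}$. We have $P^*a\le100$ everywhere, and for every $\A\subseteq X'$ there exist $\G\subseteq Y$ and a number $\Psi\ge\beta(\G)$ with
\[
\nu\up(\A)-\nu(\A)\ge(1-\gamma)\Psi-\omega,\qquad
\langle a,|1_\A-P1_\G|\rangle\le2\Psi+\omega,\qquad
|\nu(\A)-\mu(\G)|\le3\Psi+\omega.
\]
\end{prop}

Let $\xi$ denote a random function on $X$ or on $Y$ with independent values, each equal to $1/p$ or to $-1/p$ with probability $p/2$, and to $0$ otherwise. We first recall symmetrization and contraction (see \cite{LT}), in a form with a penalty term.

\begin{lem}\label{lem:contr}
Let $v_i\colon X\to\mathbb R$ and $\Psi_i\in\mathbb R$ be indexed by a finite set, and let $\phi$ be $2$-Lipschitz on the range of the $v_i$. Then
\[
\E\max_i\big(\langle a-1,\phi(v_i)\rangle-\Psi_i\big)\le\E\max_i\big(4\langle\xi,v_i\rangle-\Psi_i\big).
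\]
The same holds on $Y$ with $b$ in place of $a$.
\end{lem}

\begin{proof}
By Jensen's inequality we may replace $a-1$ by $a-a'$, where $a'$ is an independent copy of $a$. Multiplying the values of $a-a'$ by independent signs does not change its law. By convexity, the left side is then at most $\E\max_i(2\langle\xi,\phi(v_i)\rangle-\Psi_i)$. We replace $\phi(v_i)$ by $2v_i$ one coordinate at a time, conditioning on everything except the sign of $\xi$ there. This is justified since, for $s\ge0$,
\begin{align*}
\max_i(c_i+s\phi(w_i))+\max_j(c_j-s\phi(w_j))&\le\max_{i,j}(c_i+c_j+2s|w_i-w_j|)\\
&=\max_i(c_i+2sw_i)+\max_j(c_j-2sw_j).\qedhere
\end{align*}
\end{proof}

Since $pd\ge n/7$, Bernstein's inequality gives, for each fixed $\eta>0$,
\begin{equation}\label{eq:bern}
\E\Big(\Big|\sum_zc_z\xi(z)\Big|-\eta\Big)_+\le e^{-\Omega(n)}\qquad\text{if }\max_z|c_z|=O(1/d)\text{ and }\sum_zc_z^2=O(1/d).
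\end{equation}

\begin{lem}\label{lem:smooth}
Let $W$ be a nonnegative $Y\times X$ or $Y\times Y$ matrix whose entries are $O(1/d)$ and whose row and column sums are $O(1)$. For each fixed $\eta>0$,
\[
\E\max_{\G\subseteq Y}\big(\langle W\xi,1_\G\rangle-\eta\beta(\G)\big)\le e^{-\Omega(n)}.
\]
\end{lem}

\begin{proof}
Let $R$ vanish on the constants and act on the $i$th eigenspace by $\sigma_i/(1-\sigma_i)$ for $i\ge1$. For $g=1_\G$ we have $g=\mu(\G)+(I+R)(g-Qg)$. Since $|g-Qg|\le1$ and $\|g-Qg\|_1=2\beta(\G)$,
\begin{equation}\label{eq:smooth}
\langle W\xi,g\rangle-\eta\beta(\G)\le|\langle W\xi,1\rangle|+\big\|\big(|(I+R)W\xi|-\eta/2\big)_+\big\|_1.
\end{equation}
The right side does not depend on $\G$. Its first term has second moment $O(1/(p|Y|))=e^{-\Omega(n)}$.

By symmetry, each row of $R$ has sum of squares $\operatorname{tr}(R^2)/|Y|$. For $i\ge n/10$ we have $\sigma_i\le e^{-1/5}$, so these eigenspaces contribute $O(\operatorname{tr}Q)=O(|Y|/d)$ to the trace. The others have $1-\sigma_i\ge1/n$, and they contribute at most $n^2\binom{n}{\lfloor n/10\rfloor}=o(|Y|/d)$. Hence the rows of $R$ have sum of squares $O(1/d)$.

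The same is true of the rows and columns of $W$. By the Cauchy--Schwarz inequality, the entries of $(I+R)W$ are $O(1/d)$. Since $W$ has operator norm $O(1)$, the rows of $(I+R)W$ have sum of squares $O(1/d)$. So \eqref{eq:bern} applies to the second term of \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
The bound $P^*a\le100$ follows from the Chernoff bound and $|Y|\le2^n$. Apply Lemma \ref{lem:contr} to the functions $P1_\G$ with $\phi(z)=\pm z$ and $\phi(z)=\pm z^2$, and then apply Lemma \ref{lem:smooth} with $W=P^*$. The maxima are nonnegative, as $\G=\varnothing$ shows. By Markov's inequality, with probability $1-e^{-\Omega(n)}$ we have
\begin{equation}\label{eq:first}
|\langle a-1,(P1_\G)^j\rangle|\le\tfrac\gamma2\beta(\G)+e^{-\Omega(n)}\qquad\text{for all }\G\subseteq Y\text{ and }j=1,2.
\end{equation}
Fix an $X'$ with these properties.

\textbf{Choosing $\G$.} For $\A\subseteq X'$ put
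\[
f=1_\A,\quad v=P^*(af),\quad \G=\{v\ge\tfrac12\},\quad g=1_\G,\quad h=Pg,\quad \Psi=\beta(\G)+\langle a,(f-h)^2\rangle.
\]
Thus $\G$ consists of the sets that contain at least $pD/2$ members of $\A$. Since $|f-h|=(f-h)^2+h(1-h)$, the second inequality of the proposition follows from \eqref{eq:first}. So does the third, because $\nu(\A)-\mu(\G)=\langle a,f-h\rangle+\langle a-1,h\rangle$.

Let $\chi(z)=\min(1,2z)$. Then $\chi(v)=g+2v(1-g)$, so $\langle1,\chi(v)\rangle=\langle1,h\rangle+2\langle a,f(1-h)\rangle$. We also have $2f(1-h)=f+(f-h)^2-h^2$. Hence, by \eqref{eq:first},
\begin{equation}\label{eq:id}
\langle1,\chi(v)\rangle-\nu(\A)=\langle1,h\rangle-\langle a,h^2\rangle+\langle a,(f-h)^2\rangle\ge(1-\tfrac\gamma2)\Psi-e^{-\Omega(n)}.
\end{equation}

\textbf{Sampling $Y'$.} The function $\chi(v)$ is at most $1$ and vanishes outside $\A\up$, so $\nu\up(\A)\ge\langle b,\chi(v)\rangle$. By \eqref{eq:id}, it remains to show that with probability $1-e^{-\Omega(n)}$ all $\A$ satisfy $\langle1-b,\chi(v)\rangle\le\frac\gamma2\Psi+e^{-\Omega(n)}$. By Lemma \ref{lem:contr} and Markov's inequality, this follows from
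\begin{equation}\label{eq:second}
\E\max_\A\big(\langle\xi,v\rangle-\tfrac\gamma8\Psi\big)\le e^{-\Omega(n)}.
\end{equation}

Let $W=P^*\operatorname{diag}(a)P$. This matrix is symmetric, its row sums are the values of $P^*a$, and its entries are at most $100/d$. With $\eta=\gamma/24$,
\[
\langle\xi,v\rangle=\langle P\xi,a(f-h)\rangle+\langle W\xi,g\rangle\le\eta\langle a,|f-h|\rangle+\langle a,(|P\xi|-\eta)_+\rangle+\langle W\xi,g\rangle.
\]
The first term is at most $2\eta\Psi+e^{-\Omega(n)}$. The second does not depend on $\A$, and its mean is $e^{-\Omega(n)}$ by \eqref{eq:bern}, as $\langle a,1\rangle\le100$. Applying Lemma \ref{lem:smooth} to the third term gives \eqref{eq:second}.
\end{proof}

\subsection{The case $r=o(n)$}

We use the Friedgut--Kalai--Naor theorem for a layer.

\begin{thm}[Filmus \cite{F}]\label{thm:F}
There exists $C$ with the following property. Let $2\le k\le n/2$ and $\eta<k/(128n)$. Suppose that the indicator of a family in $\binom{[n]}k$ has squared $L^2$-distance at most $\eta$ from an affine function. Then the family or its complement differs in measure at most $C\eta$ from a union of at most $\max(1,Cn\sqrt\eta/k)$ stars.
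\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:stab} when $r=o(n)$]
Choose a largest intersecting $\F\subseteq\h$ as a function of $\h$, taking one that is as far as possible from the stars. Write $\h=\h'\cup\h''$, where $\h'$ and $\h''$ are independent random families of equal density $p'\ge p/2$. Given $\h$, each of them is a $(p'/p)$-random subfamily of $\h$. Since $|\F|\ge\Delta$ and $\varphi=e^{\Omega(n)}$, whp
\[
|\F\cap\h'|,\ |\F\cap\h''|\ge(k/n-n^{-2})p'N\qquad\text{and}\qquad|\h''|\le(1+n^{-2})p'N.
\]

Apply Proposition \ref{prop:trans} with $V=[n]$, with $X'=\h'$, with $Y'$ the family of complements of the members of $\h''$, and with $\A=\F\cap\h'$. No complement of a member of $\F$ lies in $\A\up$. Hence $\nu\up(\A)\le1-k/n+2n^{-2}$, while $\nu(\A)\ge k/n-n^{-2}$. It follows that $(1-\gamma)\Psi\le(1+o(1))r/n$, and that $\nu(\A)$ and $\mu(\G)$ tend to $1/2$.

Let $w$ be the squared distance of $1_\G$ from the affine functions. By \eqref{eq:eig},
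\[
\Psi\ge\beta(\G)\ge(1-\rho^2)\big(\mu(\G)(1-\mu(\G))+\rho^2w\big)=(1+o(1))(1+4w)\frac rn.
\]
So $w\le\gamma$. Apply Theorem \ref{thm:F} to the complements of the members of $\G$. Since $\mu(\G)\to1/2$, we obtain $\mu(\G\triangle\G_0)=O(\gamma)$, where $\G_0$ is $\{y:x\in y\}$ or $\{y:x\notin y\}$ for some $x$.

Let $\U$ be $\s_x$ in the first case and $\binom{[n]}k\setminus\s_x$ in the second. Then $P1_{\G_0}=1_\U+o(1)$ pointwise. Also $\langle a,|P1_\G-P1_{\G_0}|\rangle\le100\mu(\G\triangle\G_0)$. Therefore $|(\F\triangle\U)\cap\h'|=O(\gamma p'N)$. The Chernoff bound, applied given $\h$ to the $2n$ possible families $\U$, shows that whp
\[
|(\F\triangle\U)\cap\h|=O(\gamma\varphi).
\]

It remains to exclude the second case. There $(\h\setminus\h_x)\setminus\F$ would be a vertex cover of size $O(\gamma\varphi)$ in the disjointness graph on $\h\setminus\h_x$. This is a $p$-random induced subgraph of a $D'$-regular graph on $M$ vertices, where $pD'=\lambda r/k\ge2/3$. The edge weights $1/(\deg u+\deg v)$ form a fractional matching in it. By Jensen's inequality, its expected vertex cover number is thus at least
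\[
\frac{p^2MD'/2}{2+2pD'}\ge\frac{pM}{10}.
\]
The variance of this number is at most $pM$, by the Efron--Stein inequality. So whp it is at least $pM/20\ge\varphi/20$ for all $x$, which excludes the second case when $\gamma$ is small.
\end{proof}

\section{The bootstrapping step: Proof of Theorems \ref{thm:main}, \ref{thm:half} and \ref{thm:poisson}}

\begin{prop}\label{prop:boot}
Let $p$ be dense. There exists a constant $\gamma_0>0$, such that whp the following hold whenever $\A$ is deficient at some $x$ and $|\A|\le\gamma_0\varphi$.
\begin{enumerate}
\item $p$ is critical.
\item $|\A|-|\A\up\cap\h|\le K$.
\item If $|\h_x|=\Delta$, then $Z_x>0$.
\end{enumerate}
\end{prop}

In the proof we fix $x$ and take $V=[n]\setminus\{x\}$, so that $Y$ is identified with $\s_x$. If $\A$ is a minimal deficient family, then the bipartite disjointness graph between $\A$ and $\A\up\cap\h$ is connected. Otherwise one of its components would give a smaller deficient family.

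\begin{proof}[Proof when $r\ge\zeta n$]
Call $u,v\in X$ \emph{near} if $|u\setminus v|\le\kappa k$, and \emph{far} otherwise. A set is near at most $(e^2n/(\kappa^2k))^{\kappa k}$ sets. Since $d\ge\rho^{-(k-1)}$, we may choose $\kappa=\kappa(\zeta)>0$ so that this is at most $\sqrt d$. Far sets satisfy $|u\up\cap v\up|\le d\big(1-\frac{k-1}{n-k-1}\big)^{\kappa k}$. By \eqref{eq:L}, there exists $\tau=\tau(\zeta)\in(0,1/40]$, such that for $\lambda<20L$,
\begin{equation}\label{eq:near}
p\sqrt d\le e^{-10\tau L},\qquad\text{and}\qquad|u\up\cap v\up|\le de^{-10\tau L}\ \text{ for far }u,v.
\end{equation}
We take $\epsilon\le\tau/10$.

\textbf{Deficient families have size at most $e^{\tau L}$.} Choose $\eta$ small in terms of $\tau$, then $\delta$ small in terms of $\eta$, and then $\mu_0$ by Lemma \ref{lem:exp}(2). Put $\gamma_0=\eta\mu_0/2$. Call $\T\subseteq X$ of size $t\ge1$ \emph{admissible} if $|\T\up|\ge(1-\eta)dt$ and $\mu(\T\up)\le\mu_0$. The family $\C(\T)=\{u:P1_{\T\up}(u)>\eta\}$ then has size at most $\delta dt$.

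By the Chernoff bound, the events
\[
\text{(a)}\quad|(\C(\T)\setminus\T)\cap\h|\ge\eta\lambda t/2,\qquad\qquad\text{(b)}\quad|\T\up\cap\h|\le\eta\lambda t
\]
have probabilities at most $e^{-10\lambda t}$ and $e^{-(1-\tau/10)\lambda t}$, respectively. Both are independent of the event $\T\subseteq\h$. The expected number of subfamilies of $\h\setminus\h_x$ of size $t$ is at most $(e\lambda e^L/t)^t$, and $\lambda\ge(1-2\epsilon)L$. So with probability $1-o(1/n)$, no admissible $\T\subseteq\h$ satisfies (a), and one can satisfy (b) only if $\lambda<20L$ and $t\le e^{\tau L/2}$.

Let $\A$ be deficient with $|\A|\le\gamma_0\varphi$. Build $\T\subseteq\A$ by adding sets that each enlarge $\T\up$ by at least $(1-\eta)d$. Stop when $\mu(\T\up)\ge\mu_0/2$, or when no set can be added. Since $d=o(|Y|)$, the result is admissible. In the first case $\lambda t\ge\mu_0\varphi/2$. In the second case $\A\subseteq\C(\T)$, and so $|\A|\le t+\eta\lambda t/2$. Either way $|\A|\le\eta\lambda t$, and deficiency implies (b). Hence $\lambda<20L$ and $|\A|\le e^{\tau L}\le K$. This proves (1) and (2).

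\textbf{Minimal deficient families at the maximum degree.} Now let $p$ be critical. Consider the pairs $(\A,\B)$ with $\B\subseteq\A\up$, with $|\B|\le s=|\A|$ and $2\le s\le e^{\tau L}$, and whose bipartite disjointness graph is connected. By Lemma \ref{lem:cond} and a union bound over $x$, assertion (3) follows once we show that $\sum\Pr[E(\A,\B)]=o(1)$ over these pairs. We have
\[
\Pr[E(\A,\B)]\le p^s(2p)^{|\B|}e^{-p|\A\up|}.
\]

Order $\A\cup\B$, starting in $\A$, so that each later set is adjacent to an earlier one. Call a member of $\A$ \emph{new} if it is far from all the earlier members of $\A$. If there are $j$ new members, then $p|\A\up|\ge(1-o(1))j\lambda\ge(1-3\epsilon)jL$, by \eqref{eq:near}. We assign to each set in the order its number of choices, times its factor $p$ or $2p$, times $e^{-(1-3\epsilon)L}$ if it is new. By \eqref{eq:L} and \eqref{eq:near}, these weights are at most
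\begin{itemize}
\item $\lambda e^{3\epsilon L}$ for the first set;
\item $2s\lambda$ for a member of $\B$;
\item $s\lambda\rho^{-1}e^{-(1-3\epsilon)L}\le s\lambda e^{-10\tau L}$ for a later new member of $\A$;
\item $sp\sqrt d\le se^{-10\tau L}$ for any other member of $\A$.
\end{itemize}
Summing over the sequences of types, the pairs with a given $s$ contribute at most
\[
(10s\lambda)^{2s}e^{3\epsilon L-10\tau L(s-1)}\le e^{3\epsilon L-4\tau L(s-1)}.
\]
The sum over $s\ge2$ is $o(1)$.
\end{proof}

\begin{proof}[Proof when $r=o(n)$]
We show that with probability $1-o(1/n)$, every minimal deficient family of size at most $\gamma_0\varphi$ is a singleton. This gives (3). It gives (1), since $\E Z_x=o(1/n)$ unless $p$ is critical. It also gives (2): removing the deficient singletons from $\A$ leaves a family that is not deficient, so $|\A|-|\A\up\cap\h|\le Z_x$, and $\Pr[Z_x>K]\le\theta/K=o(1/n)$.

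\textbf{Large families.} Apply Proposition \ref{prop:trans} with $\gamma=1/2$, $X'=\h\setminus\h_x$ and $Y'=\h_x$, and let $\delta$ be its constant. Let $\A$ be deficient with $e^{-\delta n/2}\varphi\le|\A|\le\gamma_0\varphi$. Deficiency means that $\nu\up(\A)\le\nu(\A)/\rho=(1+r/k)\nu(\A)$. Hence $\Psi\le5\nu(\A)r/n$, and so $\mu(\G)\sim\nu(\A)$ and $\beta(\G)\le6\mu(\G)r/n$. On the other hand, Lemma \ref{lem:exp}(1) gives
\[
\beta(\G)\ge\mu(\G)\big(1-(2\gamma_0)^{c_0r/n}\big)\ge7\mu(\G)r/n
\]
if $\gamma_0$ is small enough. This is a contradiction.

\textbf{Small families.} Here we count connected approximations, an idea of Sapozhenko \cite{S} that is also used in \cite{HK2}. In the present case call $u,v\in X$ \emph{near} if $u\up\cap v\up\ne\varnothing$, and \emph{far} otherwise. A set is near at most $D^2$ sets, and
\begin{equation}\label{eq:codeg}
|u\up\cap v\up|\le\frac{r}{n-k-1}\,d=o(d)\qquad\text{for }u\ne v.
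\end{equation}

Let $\A$ be minimal deficient with $2\le|\A|\le e^{-\delta n/2}\varphi$, and let $\kappa>0$ be a small constant. Build $\T\subseteq\A$ by adding sets that each enlarge $\T\up$ by at least $\kappa d$, for as long as possible. Put $t=|\T|$. Then
\[
\kappa dt\le|\T\up|\le e^{-\delta n/3}|Y|\qquad\text{and}\qquad\A\subseteq\C:=\{u:P1_{\T\up}(u)>1-\kappa\}.
\]
By Lemma \ref{lem:exp}(1) and Markov's inequality,
\[
|\C|\le(1-\kappa)^{-2}\rho^{-1}e^{-c_0\delta/3}|\T\up|\le(1-\kappa)|\T\up|.
\]
Deficiency gives $|\T\up\cap\h|\le|\C\cap\h|$. For a fixed $\T$ this has probability $e^{-\Omega(p|\T\up|)}=e^{-\Omega(nt)}$.

The family $\A$ is connected in the nearness graph, and each of its members is near a member of $\T$. So $\T$ is connected in the third power of that graph, and there are at most $M(eD^6)^t\le2^ne^{o(nt)}$ choices for it. A union bound excludes all $t$ larger than some constant $C$.

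If $t\le C$, then $\C=\T$ by \eqref{eq:codeg}, and so $|\A|\le C$. There are then distinct near sets $u,v$ with $|(u\up\cup v\up)\cap\h|\le C$. The probability that such sets exist is at most
\[
MD^2(2d)^C(1-p)^{(2-o(1))d}\le e^{-(1-2\epsilon-o(1))L}=o(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $|\h_x|=\Delta$ and that some $u\in\h\setminus\h_x$ meets all the members of $\h_x$. Then $\h_x\cup\{u\}$ is a Hilton--Milner family of size $\Delta+1$. If $m<\log^2n$, then $m^2q\to0$ and $\h$ is whp intersecting, so it is a star or has such a $u$. The remaining sparse $p$ are covered by Lemma \ref{lem:sparse}.

Let $p$ be dense, so that whp $\Delta\ge3$. Apply Proposition \ref{prop:stab} with $\gamma=\gamma_0$. We may assume that its second alternative holds and that $\h$ is not EKR. Let $\F$ be a largest intersecting subfamily that is not a star, and choose $x$ so that $\A=\F\setminus\s_x$ has size at most $\gamma_0\varphi$.

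By \eqref{eq:swap}, the family $\A$ is deficient. By Proposition \ref{prop:boot} and \eqref{eq:swap}, $p$ is critical and $x$ is leading. By Lemma \ref{lem:deg}, $x$ is the unique element of maximum degree, and then $Z_x>0$ by Proposition \ref{prop:boot}(3). We have shown that whp
\begin{equation}\label{eq:key}
\text{if the second alternative holds and $\h$ is not EKR, then $p$ is critical and $Z^*>0$.}
\end{equation}

Finally, suppose that $Z^*>0$, and let $\{u\}$ be deficient at the unique element $x$ of maximum degree. The family $\{u\}\cup(\h_x\setminus u\up)$ is intersecting and has size at least $\Delta$. A common element would be a second element of maximum degree. So this is a Hilton--Milner family, and in particular $\h$ is not EKR.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
By Theorem \ref{thm:HK} we may keep the assumption $k^2\ge(n\log n)/5$. We claim that \eqref{eq:gen} forces $\lambda\ge(1-o(1))\log n$. Suppose instead that $\lambda\le(1-\eta)\log n$ for a constant $\eta>0$. If $m=O(1)$, then $\h$ is empty with probability $\Omega(1)$, and $\Lambda(0)=1$. So let $m\to\infty$. Then whp $1\le\Delta\le m/2$, because $n(2ek/n)^{m/2}\to0$, and therefore
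\[
\Lambda(\Delta)^{1/\Delta}\ge\frac m\Delta(1-q)^{\Delta/2}.
\]
If $\varphi\le\log^2n$, then whp $\Delta\le2\log^2n$, and the right side is at least $2-o(1)$. Otherwise whp $\Delta\sim\varphi$, and it is at least $n^{\eta/2-o(1)}$. Both contradict \eqref{eq:gen}, which proves the claim.

Since $L\le(c+\frac12+o(1))\log n$ and $c<1/2$, the claim shows that $p$ is dense and $\theta\to0$. If $p$ is critical, then $\E Z^*\sim\theta$ by Lemma \ref{lem:cond}. The theorem now follows from Proposition \ref{prop:stab} and \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
For sparse $p$ the theorem follows from Lemma \ref{lem:sparse}. For dense $p$, the second alternative of Proposition \ref{prop:stab} holds whp. If $p$ is not critical, then $\theta\to0$, and $\h$ is whp EKR by \eqref{eq:key}.

Let $p$ be critical. Then whp $\h$ is EKR if and only if $Z^*=0$. If $\theta\to0$ we are done, since $\E Z^*\sim\theta$. Otherwise we may assume that $\theta=\Omega(1)$, and we claim that $\E(Z_x)_j\sim\theta^j$ for each fixed $j$. By Lemma \ref{lem:cond}, the same then holds for $Z^*$. So if $\theta$ has a finite limit, then $Z^*$ is asymptotically Poisson with mean $\theta$. If $\theta\to\infty$, then whp $Z^*>0$ by Chebyshev's inequality. In both cases $\Pr[Z^*=0]=e^{-\theta}+o(1)$.

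To prove the claim, we sum over distinct $u_1,\ldots,u_j\in X$ the probability that all of them are counted by $Z_x$. Almost all tuples are pairwise far. For such a tuple the families $u_i\up$ overlap in $o(1/p)$ sets, by \eqref{eq:near} if $r\ge\zeta n$ and by definition if $r=o(n)$. The probability is then at least $(\theta/M)^j$ by Harris's inequality, and discarding the overlaps shows that it is at most $(1+o(1))(\theta/M)^j$. These tuples contribute $(1+o(1))\theta^j$.

Consider the other tuples. If $r\ge\zeta n$, choose a maximal pairwise far subtuple, of size $i<j$. Each remaining set is near one of its members, so the contribution is $O\big(\sum_{i<j}\theta^i(p\sqrt d)^{j-i}\big)=o(\theta^j)$. If $r=o(n)$, there are $O(M^{j-1}D^2)$ such tuples. By \eqref{eq:codeg}, each has probability at most
\[
p^j(jd)^j(1-p)^{(j-o(1))d}\le e^{o(n)}(\theta/M)^j.
\]
Their contribution is again $o(\theta^j)$.
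\end{proof}

\section{Open problem}

A Hilton--Milner family of size at least $\Delta$ always prevents $\h$ from being EKR. We have not shown the corresponding statement for the generic obstruction, which is not part of Conjecture \ref{conj}. Hamm and Kahn \cite{HK1} treat it for $c<1/4$.

\begin{problem}
Let $k\sim\sqrt{cn\log n}$ with $1/4\le c\le1/2$, and let $\lambda\sim\log n$. Is it true that the probability that $\h$ is EKR and $\Lambda(\Delta)\ge1$ tends to $0$?
\end{problem}

\end{document}
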